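\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\les}{\lesssim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}^{1,\,2}}
\newcommand{\Mo}{\mathcal{M}^{2,\,2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary Navier-Stokes equations and capacities]
{Stationary Navier-Stokes equations and capacities: the largest space of well-posedness and a criterion for energy stability}
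\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phan and Phuc solved the stationary Navier-Stokes equations in $\RR^n$, $n\geq3$, for small data in the capacitary space $\V$. We show that this space is optimal in two senses. First, every normed function space on which the solution map is differentiable at the origin embeds in $\V$. Apart from a mild growth condition, nothing is assumed about the space. Second, the critical viscosity of an arbitrary incompressible flow in the Reynolds-Orr energy criterion is comparable to its $\V$ norm modulo rigid motions. A local form of this equivalence holds in all bounded Lipschitz domains. As a consequence, the smallness condition of Phan and Phuc is, up to a constant, necessary and sufficient for a force to produce an energy stable steady flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the converse side of the existence and stability theory for the stationary Navier-Stokes equations in $\RR^n$, $n\geq 3$:
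\begin{equation}\label{NV}
\left\{\begin{array}{rcl}
U\cdot\nabla U+\nabla P&=&\Delta U+F,\\
\nabla\cdot U&=&0.
\end{array}\right.
\end{equation}
We write the force as $F=-\Delta G$ and denote the Helmholtz-Leray projection by $\PP$. Then \eqref{NV} takes the form
\[
U=\PP G+B(U,U),\qquad B(U,V)=\Delta^{-1}\PP\,\nabla\cdot(U\otimes V).
\]

We first recall what is known. Among Banach spaces of locally square integrable functions that are invariant under translations and the scaling $f\mapsto\lambda f(\lambda\cdot)$, the largest is the Morrey space $\Mo$ (see \cite{Me}), with
\[
\norm{f}_{\Mo}^2=\sup_{B_r\subset\RR^n}r^{2-n}\int_{B_r}|f|^2dx.
\]
H. Kozono and M. Yamazaki \cite{KY} solved \eqref{NV} for small $G$ in the critical Morrey spaces of exponent greater than $2$. T. V. Phan and N. C. Phuc \cite{PP} then proved existence and stability in the larger space $\V\subsetneq\Mo$. Its norm $\norm{f}_{\V}$ is the least $C$ such that
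\[
\norm{fh}_{L^2}\leq C\norm{\nabla h}_{L^2}\qquad\text{for all }h\in C_0^\infty(\RR^n).
\]

They also raised the question whether $\V$ is optimal. Using the theory of N. J. Kalton and I. E. Verbitsky \cite{KV}, they showed that it is optimal for the model in which $B(U,V)$ is replaced by its positive majorant, the Riesz potential $\I_1(|U||V|)$; see \cite[Remark 3.2]{PP}, and \cite{LR2} for a parabolic model. This leaves the question open for \eqref{NV}, since the kernel of $B$ changes sign and $B$ vanishes on collinear interactions of solenoidal fields. Later work concerns particular scales of spaces. For Besov spaces see \cite{KKS} on well-posedness, \cite{Ts, LYZ} on discontinuity of the solution map, and \cite{CH,Fu1} on non-uniqueness. Non-uniqueness in $L^2(\RR^2)$ is shown in \cite{Fu2}.

Fix $\gamma\in(n-2,n-1)$, put $\langle x\rangle=1+|x|$, and let
\[
\E=L^2(\RR^n,\langle x\rangle^{-\gamma}dx)\supset\Mo.
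\]
This is nearly the weakest growth condition under which $\I_1(|U|^2)$ is finite. Given $G\in\E^n$, a \emph{solution} of \eqref{NV} is a solenoidal field $U\in\E^n$ such that
\[
\int (U-G)\cdot\Delta\varphi+(U\otimes U):\nabla\varphi\,dx=0
\]
for all $\varphi$ in the space $C^\infty_{0,\sigma}(\RR^n)$ of solenoidal test fields. Our first result says that $\V$ is the largest space in which \eqref{NV} is a perturbation of the Stokes system.

\begin{theorem}\label{largest}
Let $X$ be a normed space of distributions on $\RR^n$, $n\geq3$.

{\rm (i)} Assume that $X$ embeds continuously in $\E$. Suppose that for each small $G\in X^n$ one can choose a solution $U(G)\in X^n$ of \eqref{NV}, with $U(0)=0$, so that $G\mapsto U(G)$ is Fr\'echet differentiable at $0$. Then $X$ embeds continuously in $\V$.

{\rm (ii)} Assume that $X$ embeds continuously in $\dot B^{-1}_{\infty,\infty}$. Suppose that
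\[
\norm{\PP G}_X\leq C\norm{G}_X,\qquad \norm{B(U,U)}_X\leq C\norm{U}_X^2
\]
for all $G$ and all solenoidal $U$ in $(X\cap\V)^n$. Then $\norm{f}_{\V}\leq C'\norm{f}_X$ for all $f\in X\cap\V$.
\end{theorem}

\begin{remark}
{\rm (i)} No invariance or lattice property is required of $X$. The space $\V$ satisfies both sets of hypotheses by \cite{PP}, while the theorem shows that $\Mo$ does not satisfy those of part {\rm (i)}. Part {\rm (ii)} is meant for spaces not contained in $L^2_{\rm loc}$; every translation and scaling invariant Banach space of tempered distributions embeds in $\dot B^{-1}_{\infty,\infty}$ \cite{Me}.

{\rm (ii)} The data must range over all of $X^n$. The shear flows $f(x_1,x_2)e_3$ with $f\in L^2(\RR^2)$ form a space on which \eqref{NV} is linear, and this space is not contained in $\V$.

{\rm (iii)} We do not know whether differentiability can be replaced by continuity and uniqueness.
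\end{remark}

Our second result concerns stability, and it applies to a single flow rather than to a space. Let $U$ be a steady flow in an open set $\Omega\subset\RR^n$, with strain $S(U)=\frac12(\nabla U+\nabla U^T)$, and set
\[
\bb_U(v,v')=\langle S(U),v\otimes v'\rangle.
\]
A smooth disturbance $v$ of $U$ that vanishes on $\partial\Omega$ and at infinity obeys
\[
\frac12\frac{d}{dt}\norm{v}_{L^2}^2=-\norm{\nabla v}_{L^2}^2-\bb_U(v,v).
\]
Let $\Lambda(U,\Omega)$ be the least $\Lambda\in[0,\infty]$ such that
\begin{equation}\label{RO}
-\bb_U(v,v)\leq\Lambda\norm{\nabla v}_{L^2}^2\qquad\text{for all }v\in C^\infty_{0,\sigma}(\Omega).
\end{equation}
This is the critical viscosity in the energy method of Reynolds and Orr (see \cite{Se,Jo}). With the viscosity normalized as in \eqref{NV}, $U$ is called \emph{energy stable} if $\Lambda(U,\Omega)\leq1$.

Inequality \eqref{RO} underlies the classical proofs of uniqueness and of stability under large disturbances. Many sufficient conditions for it are known; see \cite{Se, LR1, Ge, KPS}. If $v$ is allowed to be an arbitrary vector field, a characterization follows from the work of V. G. Maz'ya and I. E. Verbitsky \cite{MV2,MV3}. For solenoidal $v$ we know of no earlier characterization.

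Let $\mathcal R$ be the space of rigid motions $x\mapsto a+Jx$, $J^T=-J$. These do not affect $\bb_U$. Put
\[
[U]_\Omega=\sup_{2B\subset\Omega}\ \inf_{\varrho\in\mathcal R}\norm{(U-\varrho)\one_B}_{\V},
\]
where $B$ runs over open balls, and put $[U]_\Omega=\infty$ if $U\notin L^2_{\rm loc}(\Omega)$.

\begin{theorem}\label{energy}
Let $\Omega\subset\RR^n$, $n\geq3$, be open, and let $U$ be any solenoidal vector distribution in $\Omega$. Then
\begin{equation}\label{lower}
[U]_\Omega\leq C(n)\,\Lambda(U,\Omega).
\end{equation}
For $\Omega=\RR^n$ one has
\begin{equation}\label{whole}
\Lambda(U,\RR^n)\leq\inf_{\varrho\in\mathcal R}\norm{U-\varrho}_{\V}\leq C(n)\,\Lambda(U,\RR^n).
\end{equation}
If Hardy's inequality $\norm{h/{\rm dist}(\cdot,\partial\Omega)}_{L^2}\leq C_H\norm{\nabla h}_{L^2}$ holds on $C_0^\infty(\Omega)$, then also $\Lambda(U,\Omega)\leq C(n,C_H)[U]_\Omega$.
\end{theorem}

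The last assertion covers bounded Lipschitz domains, half-spaces, slabs and straight pipes. In terms of the force we obtain the following.

\begin{corollary}\label{force}
There are constants $c,C>0$, depending only on $n$, with the following property for all $G\in\E^n$. If $\norm{\PP G}_{\V}\leq c$, then \eqref{NV} has an energy stable solution. Conversely, if \eqref{NV} has an energy stable solution, then $\norm{\PP G}_{\V}\leq C$.
\end{corollary}

\begin{remark}
{\rm (i)} The first half of Corollary \ref{force} follows from \cite{PP}. The converse is new.

{\rm (ii)} Although \eqref{RO} is one-sided, \eqref{whole} shows that $\Lambda(U,\RR^n)$ and $\Lambda(-U,\RR^n)$ are comparable. It also shows that the fields for which $\bb_U$ is bounded on solenoidal fields of finite Dirichlet integral are exactly the solenoidal fields in $\mathcal R+\V$.

{\rm (iii)} A flow can be stable without being energy stable. We make no claim about such flows.
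\end{remark}

In both theorems the difficulty is the constraint on the divergence. Theorem \ref{largest} rests on an algebraic identity: a finite sum of copies of $B$, composed with Riesz transforms, is a \emph{positive} quadratic operator. Composing the nonlinearity with multipliers of order zero is reminiscent of T. Tao's averaged equation \cite{Ta}, and the way we exploit positivity is modelled on \cite{KV} and \cite[Remark 3.2]{PP}. For Theorem \ref{energy} we solve $\dv Y=f$ with a symmetric matrix field $Y$ that is almost invisible to the measure $|U|^2dx$. This result is in the spirit of J. Bourgain and H. Brezis \cite{BB}. It makes test fields solenoidal at small cost, and reduces \eqref{RO} to a commutator inequality from \cite{MV3}.

The paper is arranged as follows. Section \ref{sec2} collects facts on capacities and weights. Theorem \ref{largest} is proved in Section \ref{sec3}. Section \ref{sec4} treats the divergence equation and the commutator inequality. They are used in Section \ref{sec5} to prove Theorem \ref{energy} and Corollary \ref{force}.

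\section{Preliminaries}\label{sec2}

All functions are real valued. Constants implied by $\les$ and $O(\cdot)$ depend only on $n$ (and on $\gamma$ where $\E$ is involved), unless stated otherwise. We write $\I_s\nu=|\cdot|^{s-n}*\nu$, and $\Gamma=c_n|x|^{2-n}$ for the fundamental solution of $-\Delta$. The Hardy-Littlewood maximal operator is $\mathbf M$, and $R_j$ is the Riesz transform with symbol $i\xi_j/|\xi|$, so that $\PP_{ij}=\delta_{ij}+R_iR_j$. The completion of $C_0^\infty(\RR^n)$ in the norm $\norm{\nabla h}_{L^2}$ is $\dot H^1$, and $\dot H^{-1}$ is its dual. Recall that $C^\infty_{0,\sigma}(\RR^n)$ is dense among the solenoidal fields in $\dot H^1$. Finally, $\capa$ is the capacity associated with $\int|\nabla h|^2dx$.

The following is contained in \cite[Theorem 2.1]{MV1}.

\begin{theorem}\label{cap}
One has $\norm{f}_{\V}^2\simeq\sup_E\capa(E)^{-1}\int_E|f|^2dx$, where $E$ runs over compact sets of positive capacity. If $\nu\geq0$ and $\int h^2d\nu\leq A\norm{\nabla h}_{L^2}^2$ for all $h\in C_0^\infty(\RR^n)$, then $\norm{\I_1\nu}_{\V}\les A$.
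\end{theorem}

In particular, as shown in \cite{PP},
\begin{equation}\label{bil}
\norm{B(U,V)}_{\V}\les\norm{U}_{\V}\norm{V}_{\V}.
\end{equation}
The Riesz transforms are bounded on $\V$ by \cite{MV1}. We also need the classical weighted inequalities (see \cite[Chapter 7]{Du}).

\begin{theorem}\label{weights}
Let $w>0$ be an $A_1$ weight, that is, $\mathbf Mw\leq Aw$ a.e. Then $\mathbf M$ and the $R_j$ are bounded on $L^2(w)$ and on $L^2(1/w)$, with norms controlled by $n$ and $A$.
\end{theorem}

The functions $|x|^{-a}$ and $\langle x\rangle^{-a}$ are $A_1$ weights for $0\leq a<n$. By Minkowski's inequality, so is $(\I_s\nu)^q$ for $\nu\geq0$ and $1\leq q<n/(n-s)$, with $A=A(n,s,q)$, provided the potential is not identically $0$ or $\infty$.

Thus the Riesz transforms act on $\E$. Let $\mathcal L=L^1(\langle x\rangle^{-\gamma-1}dx)$. Since $n-2<\gamma<n-1$, we have $\E\subset\mathcal L$, and $\mathcal L$ contains no nonzero polynomial. Moreover $\I_1\langle x\rangle^{-\gamma-1}\les\langle x\rangle^{-\gamma}$, so $\I_1$ maps $L^1(\langle x\rangle^{-\gamma}dx)$ boundedly into $\mathcal L$.

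\begin{lemma}\label{liouville}
If $W\in\E^n$ is solenoidal and $\int W\cdot\Delta\varphi\,dx=0$ for all $\varphi\in C^\infty_{0,\sigma}(\RR^n)$, then $W=0$. In particular, $\PP$ fixes every solenoidal field in $\E^n$.
\end{lemma}

\begin{proof}
Taking $\varphi=\Delta\phi-\nabla\dv\phi$ gives $\Delta^2W=0$, so $W$ is a polynomial.
\end{proof}

Lastly, for $\nu\geq0$ and $0<2s<n$,
\begin{equation}\label{schur}
\int(\I_sf)^2d\nu\leq C(n,s)\norm{\I_{2s}\nu}_{L^\infty}\norm{f}_{L^2}^2.
\end{equation}
This is Schur's test applied to $TT^*$, where $T=\I_s:L^2\to L^2(\nu)$.

\section{The Largest Space for the Stationary Equations}\label{sec3}

In this section we prove Theorem \ref{largest}. By a \emph{tangent field} we mean an odd polynomial map $a:S^{n-1}\to\RR^n$ with $a(x)\cdot x=0$. For a unit vector $z$ let $P_z={\rm Id}-z\otimes z$ and
\[
\mathsf T_z(a,b,c)=(a\cdot z)(b\cdot c)+(b\cdot z)(a\cdot c).
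\]

\begin{lemma}\label{algebra}
There are finitely many tangent fields $a_m,b_m,c_m$ such that, for all unit vectors $x,y,z$,
\[
\sum_m\mathsf T_z\big(a_m(x),b_m(y),c_m(z)\big)=x\cdot P_zy.
\]
\end{lemma}

\begin{proof}
Put $s=y\cdot z$, $t=x\cdot z$, $\sigma=x\cdot P_zy$ and $A_{ij}x=x_je_i-x_ie_j$. The sums
\begin{align*}
\Sigma_0&=\sum_{i,j,k}\mathsf T_z(A_{ij}x,\ y_iP_ye_k,\ z_jP_ze_k),\\
\Sigma_1&=\sum_{i<j}\sum_{k,l}\mathsf T_z(A_{ij}x,\ y_ky_lA_{ij}y,\ z_lP_ze_k)
\end{align*}
are of the required form. The vector $a=\sum_{i,j}y_iz_jA_{ij}x=ty-(x\cdot y)z$ satisfies $a\cdot z=-\sigma$ and $P_za=tP_zy$. Hence
\[
\Sigma_0=-\sigma\operatorname{tr}(P_yP_z)+t\,P_yz\cdot P_zy=-\sigma(n-2+s^2)-st(1-s^2).
\]
Next, $\sum_{i<j}(A_{ij}x\cdot p)(A_{ij}y\cdot q)=(x\cdot y)(p\cdot q)-(x\cdot q)(y\cdot p)$, so
\[
\Sigma_1=s\sum_{i<j}\mathsf T_z(A_{ij}x,A_{ij}y,P_zy)=-\sigma s^2-st(1-s^2).
\]
Thus $\Sigma_1-\Sigma_0=(n-2)\sigma$, and we may divide by $n-2$.
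\end{proof}

For a tangent field $c$ let $c(D)$ be the multiplier with symbol $ic(\xi/|\xi|)$. It maps real functions to real solenoidal fields. Let $\K_c$ be the operator from matrix fields to functions given by contraction with the symbol
\[
|\zeta|^{-1}\big(z\otimes c(z)+c(z)\otimes z\big),\qquad z=\zeta/|\zeta|.
\]
Its kernel is smooth off the origin and homogeneous of degree $1-n$. Hence $|\K_c\tau|\leq C_c\,\I_1|\tau|$.

\begin{proposition}\label{positive}
There are finitely many tangent fields $c_l$ and operators $T_l$ from $\E$ to the solenoidal fields in $\E^n$, whose components are polynomials in the $R_iR_j$, such that for all $f\in\E$
\[
\sum_l\K_{c_l}(T_lf\otimes T_lf)(x)=\sum_{j=1}^n\int\frac{|(x-y)\cdot v_j(y)|^2}{|x-y|^{n+1}}\,dy.
\]
Here $v_j=(R_1R_jf,\dots,R_nR_jf)$, so that $f^2\leq n\sum_j|v_j|^2$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be given by contraction with the symbol $|\zeta|^{-1}P_z$. This symbol is the Hessian of $|\zeta|$. Off the origin, the kernel of $(-\Delta)^{1/2}$ is a negative multiple of $|x|^{-n-1}$. So the kernel of $\mathcal Q$ is a positive multiple of $x\otimes x/|x|^{n+1}$.

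For $g\in L^2$ we have
\[
\sum_m\K_{c_m}\big(a_m(D)g\otimes b_m(D)g\big)=\mathcal Q(Rg\otimes Rg).
\]
Indeed, the bilinear symbols of the two sides at $(\xi,\eta)$ agree by Lemma \ref{algebra}, with $x,y,z$ the directions of $\xi,\eta,\xi+\eta$. Both sides are continuous from $\E$ to $\mathcal L$, so the identity holds for $g\in\E$. Since the symbol of $\K_c$ is symmetric,
\[
\K_c(u\otimes u')=\K_c(u_+\otimes u_+)+\K_{-c}(u_-\otimes u_-),\qquad u_\pm=\tfrac12(u\pm u').
\]
Now take $g=R_jf$, sum over $j$, and absorb the positive constant into the $c_l$. The operators $T_l$ are the $\frac12(a_m\pm b_m)(D)R_j$. Their symbols are even polynomials in $\xi/|\xi|$. The last inequality follows from $f=-\sum_jR_jR_jf$.
\end{proof}

We call $(W,\tau)$ a \emph{Stokes pair} if $W\in\E^n$, $\tau\in L^1(\langle x\rangle^{-\gamma}dx)$ is a symmetric matrix field, and $\int W\cdot\Delta\varphi+\tau:\nabla\varphi\,dx=0$ for all $\varphi\in C^\infty_{0,\sigma}(\RR^n)$.

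\begin{lemma}\label{pair}
For a Stokes pair and a tangent field $c$ one has $\K_c\tau=2c(D)\cdot W$.
\end{lemma}

\begin{proof}
Let $\hat g\in C_0^\infty(\RR^n\setminus\{0\})$. The field $\varphi=(-\Delta)^{-1}c(D)g$ is the divergence of a skew Schwartz matrix field. Cutting off this matrix field shows that $\varphi$ may be used as a test field, which gives $\int g\,(2c(D)\cdot W-\K_c\tau)\,dx=0$. So $2c(D)\cdot W-\K_c\tau$ is a polynomial. It lies in $\mathcal L$, hence vanishes.
\end{proof}

Next we construct the function against which Proposition \ref{positive} will be integrated.

\begin{lemma}\label{test}
Let $\psi\geq0$ be continuous, compactly supported and nonzero. There is $g>0$ with $\langle x\rangle^{\gamma+1}g$ bounded such that $w=\I_1g$ satisfies
\[
(\I_1\psi)^2\les w,\qquad \norm{g}_{L^2(1/w)}\les\norm{\psi}_{L^2},
\]
and, for all $y\in\RR^n$ and all unit vectors $e$,
\begin{equation}\label{nondeg}
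w(y)\les\int\frac{|(x-y)\cdot e|^2}{|x-y|^{n+1}}\,g(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_0=\psi\,\I_1\psi$ and $w_0=\I_1g_0$. Then $(\I_1\psi)^2\leq2^nw_0$, an inequality from \cite{VW}. To see it, write $\I_1\psi(x)^2$ as twice a double integral over $|x-y|\leq|x-y'|$, where $|y-y'|\leq2|x-y'|$. It follows that $\norm{g_0}_{L^2(1/w_0)}\les\norm{\psi}_{L^2}$.

We now use Rubio de Francia's iteration. By Theorem \ref{weights} there is $\lambda=\lambda(n,\gamma)$ such that $\mathbf M$ has norm at most $\lambda/2$ on $L^2(1/w_0)$ and $\mathbf M\langle x\rangle^{-\gamma-1}\leq\frac\lambda2\langle x\rangle^{-\gamma-1}$. Set $g=\sum_{j\geq0}\lambda^{-j}\mathbf M^jg_0$. Then $\langle x\rangle^{\gamma+1}g$ is bounded, $w\geq w_0$, and $\norm{g}_{L^2(1/w)}\leq2\norm{g_0}_{L^2(1/w_0)}$. Moreover $\mathbf Mg\leq\lambda g$.

For $r>0$ let $D_r$ be the ball with center $y+\frac32re$ and radius $r/2$. On $D_r$ we have $r\leq(x-y)\cdot e\leq|x-y|\leq2r$ and $r^{-n}\int_{B_{2r}(y)}g\les\mathbf Mg(x)\les g(x)$. So the part of the integral in \eqref{nondeg} over $D_r$ dominates $r^{1-n}\int_{B_{2r}(y)}g$. Summing over $r\in2^{\mathbb Z}$ gives \eqref{nondeg}.
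\end{proof}

\begin{proof}[Proof of Theorem \ref{largest}]
Let $\psi,g,w$ be as in Lemma \ref{test}. Then $w$ is an $A_1$ weight with a constant depending only on $n$, and $\E$ embeds continuously in $L^2(w)$. Let $f\in\E$, and let $(W_l,\tau_l)$ be any Stokes pairs. By Lemma \ref{pair},
\[
\K_{c_l}(T_lf\otimes T_lf)=2c_l(D)\cdot W_l+\K_{c_l}(T_lf\otimes T_lf-\tau_l).
\]
Sum over $l$ and integrate against $g$. Bound the left side from below by Proposition \ref{positive} and \eqref{nondeg}. Bound the right side by the Cauchy-Schwarz inequality, Theorem \ref{weights} and Fubini's theorem. We obtain
\begin{equation}\label{core}
\norm{f}_{L^2(w)}^2\les\sum_l\Big(\norm{\psi}_{L^2}\norm{W_l}_{L^2(w)}+\norm{\tau_l-T_lf\otimes T_lf}_{L^1(w)}\Big).
\end{equation}

(i) Give $X^n$ the sum of the norms of the components, and let $\mathcal D$ be the derivative of the solution map at $0$. Dividing the equation for $U(tG)$ by $t$ and letting $t\to0$, we get $\mathcal DG=\PP G$ from Lemma \ref{liouville}. Hence the $R_iR_j$ are bounded on $X$, and $\norm{T_lf}_X\leq L\norm{f}_X$ for some $L$. Given $\epsilon\in(0,1)$, there is $r>0$ such that $\norm{U(G)-G}_X\leq\epsilon r$ for all solenoidal $G$ with $\norm{G}_X\leq r$.

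Let $A<\infty$ be the norm of the embedding $X\to L^2(w)$. For $\norm{f}_X\leq r/L$ put $U_l=U(T_lf)$, and apply \eqref{core} to the Stokes pairs $(U_l-T_lf,\ U_l\otimes U_l)$. The $L^2(w)$ norms of $T_lf$ and $U_l-T_lf$ are at most $Ar$ and $\epsilon Ar$. Taking the supremum over $f$ gives
\[
(Ar/L)^2\les\epsilon\norm{\psi}_{L^2}Ar+\epsilon(Ar)^2.
\]
Fix $\epsilon$ small, depending only on $n,\gamma,L$. Then $Ar\leq\norm{\psi}_{L^2}$, with $r$ independent of $\psi$. For $h\in C_0^\infty(\RR^n)$ take $\psi=|\nabla h|$. Since $h^2\les(\I_1\psi)^2\les w$,
\[
\norm{fh}_{L^2}\les\norm{f}_{L^2(w)}\leq r^{-1}\norm{f}_X\norm{\nabla h}_{L^2}\qquad\text{for all }f\in X.
\]

(ii) Here constants may depend on $X$. Let $X_0=X\cap\V$ with the norm of $X$, and let $f\in X_0$. By the hypothesis and \eqref{bil}, $W_l=B(T_lf,T_lf)$ lies in $X_0^n$ and $\norm{W_l}_X\les\norm{f}_X^2$. By Lemma \ref{pair}, the nonnegative function $q$ displayed in Proposition \ref{positive} equals $2\sum_lc_l(D)\cdot W_l$. The $c_l(D)$ are bounded on $\dot B^{-1}_{\infty,\infty}$, so for every ball $B_r(x_0)$
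\[
r^{1-n}\int_{B_r(x_0)}f^2dx\les r^{-n}\int_{B_{2r}(x_0)}q\,dx\les e^{r^2\Delta}q(x_0)\les r^{-1}\norm{f}_X^2.
\]
Thus $X_0$ embeds continuously in $\Mo\subset\E$, and the norm $A$ of $X_0\to L^2(w)$ is finite. Now \eqref{core} with $\tau_l=T_lf\otimes T_lf$ gives $A^2\les\norm{\psi}_{L^2}A$, and we conclude as in (i).
\end{proof}

\section{The Divergence Equation and a Commutator Estimate}\label{sec4}

Fix a vector field $U\in\V$ and an integer $m\geq1$, and put
\begin{equation}\label{kappa}
\begin{gathered}
d\mu=|U|^2dx,\qquad K=\norm{U}_{\V},\qquad M=\norm{U}_{\Mo},\\
\kappa^2=2^{-m}K^2+mM^2.
\end{gathered}
\end{equation}
No implied constant below depends on $m$. By definition $\norm{h}_{L^2(\mu)}\leq K\norm{\nabla h}_{L^2}$, and by duality
\begin{equation}\label{dual}
\iint\Gamma(x-y)|\sigma(x)||\sigma(y)|\,d\mu(x)d\mu(y)\leq K^2\norm{\sigma}^2_{L^2(\mu)}.
\end{equation}
We shall solve the divergence equation with $\kappa$ in place of $K$, which is a gain when $M$ is much smaller than $K$. The main point is that a nonnegative kernel is almost positive definite on $L^2(\mu)$. The proof uses random dyadic grids, as in \cite{NTV}.

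\begin{lemma}\label{almost}
Let $k\geq0$ be smooth off the origin and homogeneous of degree $2-n$. Then for all $\sigma\in L^2(\mu)$
\[
\iint k(x-y)\sigma(x)\sigma(y)\,d\mu(x)d\mu(y)\geq-C\kappa^2\norm{\sigma}_{L^2(\mu)}^2,
\]
where $C$ depends only on $n$ and $\norm{k}_{C^1(S^{n-1})}$.
\end{lemma}

\begin{proof}
We may assume $\norm{k}_{C^1(S^{n-1})}\leq1$. Write $k=\sum_{j\in\mathbb Z}k_j$, where $k_j\geq0$ is supported in $2^{j-1}\leq|x|\leq2^{j+1}$ and $k_j+2^j|\nabla k_j|\les2^{j(2-n)}$. Let $\Gamma_j$ equal $2^{j(2-n)}$ for $|x|\leq(2+2\sqrt n)2^j$, and $0$ otherwise. Then $\sum_j\Gamma_j\les\Gamma$. By \eqref{dual} it is enough to treat $\sum_{|j|\leq N}k_j$ uniformly in $N$.

Translate the standard dyadic grid by a random vector, uniformly distributed in $[0,2^{N+m})^n$. Let $E_j$ denote averaging with respect to $\mu$ over the cubes of side $2^j$, and set
\[
\sigma_j=E_{j-m}\sigma,\qquad d_j=E_{j-m}\sigma-E_{j+m}\sigma.
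\]
Replacing $\sigma$ by $\sigma_j$ in $\iint k_j\sigma\sigma\,d\mu d\mu$ is the same as replacing $k_j(x-y)$ by its $\mu\times\mu$ averages over products of cubes of side $2^{j-m}$. This changes the kernel by $O(2^{-m}\Gamma_j(x-y))$.

Let $D_j$ be the set of pairs $(x,y)$ lying in different cubes of side $2^{j+m}$. It is a union of products of cubes of side $2^{j-m}$, so
\[
\Big|\iint_{D_j}k_j\sigma_j\sigma_j\,d\mu d\mu\Big|\les\iint_{D_j}\Gamma_j|\sigma||\sigma|\,d\mu d\mu.
\]
A fixed pair with $\Gamma_j(x-y)\neq0$ belongs to $D_j$ with probability $O(2^{-m})$. By \eqref{dual}, the two errors so far have an expected sum over $j$ that is $O(2^{-m}K^2\norm{\sigma}_{L^2(\mu)}^2)$.

Off $D_j$ we have $\sigma_j(x)-\sigma_j(y)=d_j(x)-d_j(y)$, and therefore
\[
\sigma_j(x)\sigma_j(y)\geq-\tfrac14|\sigma_j(x)-\sigma_j(y)|^2\geq-d_j(x)^2-d_j(y)^2.
\]
The integral of $k_j(x-y)\geq0$ against $\mu$ in either variable is $O(M^2)$. So the remaining terms are bounded below by $-CM^2\sum_j\norm{d_j}^2_{L^2(\mu)}$. By the orthogonality of martingale differences, the last sum is at most $2m\norm{\sigma}^2_{L^2(\mu)}$.
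\end{proof}

The divergence of a matrix field is taken by columns: $(\dv Y)_a=\sum_i\partial_iY_{ia}$.

\begin{proposition}\label{div}
For every $f\in L^2(\RR^n;\RR^n)$ there is a symmetric matrix field $Y\in\dot H^1$ such that
\[
\dv Y=f,\qquad\norm{\nabla Y}_{L^2}\les\norm{f}_{L^2},\qquad\norm{Y}_{L^2(\mu)}\les\kappa\norm{f}_{L^2}.
\]
\end{proposition}

\begin{proof}
Let $p\in C_0^\infty(\RR^n;\RR^n)$, let $\Sigma\in L^2(\mu)$ be a symmetric matrix field, and put $T=S(p)-\Sigma\mu\in\dot H^{-1}$. We claim that
\begin{equation}\label{korn}
\norm{p}_{L^2}\les\norm{T}_{\dot H^{-1}}+\kappa\norm{\Sigma}_{L^2(\mu)}.
\end{equation}
Let $\eta=1/(4n(n+2))$. For a unit vector $e$ define, with the unitary Fourier transform,
\[
\norm{u}_e^2=\int\frac{|\hat u(\xi)|^2\,d\xi}{(e\cdot\xi)^2+\eta^2|P_e\xi|^2}\leq\eta^{-2}\norm{u}_{\dot H^{-1}}^2.
\]
The kernel of this quadratic form is
\[
\Gamma^e(x)=c_n\eta^{-1}\big(\eta^2(e\cdot x)^2+|P_ex|^2\big)^{1-n/2}\geq\eta^{-1}\Gamma(x).
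\]
Lemma \ref{almost}, with $k=\eta\Gamma^e-\Gamma$ and $\sigma=e\cdot\Sigma e$, gives
\[
\norm{\sigma\mu}_{\dot H^{-1}}\leq\sqrt\eta\,\norm{\sigma\mu}_e+C\kappa\norm{\Sigma}_{L^2(\mu)}.
\]
Now $\sigma\mu=\partial_e(p\cdot e)-e\cdot Te$ and $\norm{\partial_e(p\cdot e)}_e\leq\norm{p}_{L^2}$. Hence
\[
\norm{\partial_e(p\cdot e)}_{\dot H^{-1}}\leq\sqrt\eta\,\norm{p}_{L^2}+C\norm{T}_{\dot H^{-1}}+C\kappa\norm{\Sigma}_{L^2(\mu)}.
\]
The mean over $e\in S^{n-1}$ of the square of the left side is
\[
\frac1{n(n+2)}\int\Big(|\hat p|^2+2\frac{|\xi\cdot\hat p|^2}{|\xi|^2}\Big)d\xi\geq4\eta\norm{p}_{L^2}^2.
\]
So for some $e$ the left side is at least $2\sqrt\eta\norm{p}_{L^2}$, and \eqref{korn} follows.

By \eqref{korn}, the map $(T,\Sigma)\mapsto-\int f\cdot p\,dx$ is a bounded functional on a subspace of $\dot H^{-1}\times L^2(\mu)$. The Hahn-Banach theorem yields symmetric fields $Y\in\dot H^1$ and $Z\in L^2(\mu)$, with $\norm{\nabla Y}_{L^2}\les\norm{f}_{L^2}$ and $\norm{Z}_{L^2(\mu)}\les\kappa\norm{f}_{L^2}$, such that
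\[
\int Y:S(p)\,dx+\int(Z-Y):\Sigma\,d\mu=-\int f\cdot p\,dx
\]
for all $p$ and $\Sigma$. Thus $\dv Y=f$, and $Y=Z$ $\mu$-a.e.
\end{proof}

The next lemma is due to Maz'ya and Verbitsky \cite{MV3}. We include a short proof of the form we need, based on their test functions.

\begin{lemma}\label{comm}
Let $b\in\V$ be a vector field such that
\[
\Big|\int b\cdot(h\nabla h'-h'\nabla h)\,dx\Big|\leq\delta\norm{\nabla h}_{L^2}\norm{\nabla h'}_{L^2}\qquad\text{for all }h,h'\in\dot H^1.
\]
Then $\norm{b-\PP b}_{\V}\les\delta$.
\end{lemma}

\begin{proof}
Let $E$ be a compact set of positive capacity. Mollify the equilibrium measure of a small closed neighborhood of $E$. This gives $0\leq\nu\in C_0^\infty(\RR^n)$ with $\int\nu\leq2\capa(E)$, whose potential $V=\Gamma*\nu$ satisfies $0<V\leq1$ and equals $1$ on an open set $\mathcal O\supset E$. Let $\phi\in C_0^\infty(\mathcal O;\RR^n)$ and $\Phi=\Delta^{-1}\dv\phi$. For fixed $\alpha$ with $1<2\alpha<n/(n-2)$, put
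\[
h=V^\alpha,\qquad h'=V^{-\alpha}\Phi.
\]
At infinity $V$ is comparable to $|x|^{2-n}$, the functions $\nabla V$ and $\Phi$ decay like $|x|^{1-n}$, and $\nabla\Phi$ decays like $|x|^{-n}$. This justifies the integrations by parts below and shows that $h,h'\in\dot H^1$.

First,
\[
\norm{\nabla h}_{L^2}^2=\frac{\alpha^2}{2\alpha-1}\int V^{2\alpha-1}\nu\,dx\leq C_\alpha\capa(E).
\]
Next, expanding $0\leq\int\Phi^2V^{-2\alpha-1}\nu=\int\nabla V\cdot\nabla(\Phi^2V^{-2\alpha-1})$ gives
\[
\norm{\Phi V^{-\alpha-1}\nabla V}_{L^2}\leq\norm{V^{-\alpha}\nabla\Phi}_{L^2}.
\]
Since $V^{2\alpha}$ is an $A_1$ weight that equals $1$ on the support of $\phi$, Theorem \ref{weights} bounds the right side by $C_\alpha\norm{\phi}_{L^2}$. Thus $\norm{\nabla h'}_{L^2}\leq C_\alpha\norm{\phi}_{L^2}$, and the hypothesis yields
\[
\Big|\int b\cdot\nabla\Phi\,dx-2\alpha\int\frac{\Phi}{V}\,b\cdot\nabla V\,dx\Big|\leq C_\alpha\,\delta\capa(E)^{1/2}\norm{\phi}_{L^2}.
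\]
Two different values of $\alpha$ eliminate the second integral. The first equals $\int(b-\PP b)\cdot\phi\,dx$. Hence $\int_E|b-\PP b|^2dx\les\delta^2\capa(E)$, and Theorem \ref{cap} applies.
\end{proof}

\section{Energy Stability of Stationary Solutions}\label{sec5}

We now prove Theorem \ref{energy}. The heart of the matter is the following estimate, from which the Morrey norm and the assumption $U\in\V$ will then be removed.

\begin{proposition}\label{global}
If $U\in\V$ is solenoidal, then
\[
\norm{U}_{\V}\les\Lambda(U,\RR^n)+\norm{U}_{\Mo}.
\]
\end{proposition}

\begin{proof}
We use the notation \eqref{kappa}, and write $S=S(U)$ and $\Lambda=\Lambda(U,\RR^n)$. For $h,h'\in\dot H^1$ define $\langle S_{ij},hh'\rangle=-\frac12\int(U_i\partial_j+U_j\partial_i)(hh')\,dx$. Then
\begin{equation}\label{basic}
|\langle S_{ij},hh'\rangle|\leq\norm{h}_{L^2(\mu)}\norm{\nabla h'}_{L^2}+\norm{h'}_{L^2(\mu)}\norm{\nabla h}_{L^2}.
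\end{equation}
For matrix fields $A,A'\in\dot H^1$ set
\[
\beta(A,A')=\langle S,A{A'}^T\rangle=\sum_a\bb_U(Ae_a,A'e_a).
\]
This form is symmetric and has norm $O(K)$. Also $\Lambda\les K$. By \eqref{RO} and density, the form $\beta(A,A')+\Lambda\int\nabla A:\nabla A'$ is nonnegative on divergence-free matrix fields.

Put $\delta=\kappa+\sqrt{K(\Lambda+\kappa)}$, so that $\Lambda\les\delta$. Call a matrix field $Z\in\dot H^1$ \emph{small} if $\norm{\nabla Z}_{L^2}\les1$ and $\norm{Z}_{L^2(\mu)}\les\kappa$. By \eqref{basic}, the pairing of $S$ with a product of two small fields is $O(\kappa)$. If $\norm{\nabla h}_{L^2}\leq1$ and $Z$ is small and symmetric, then
\begin{equation}\label{sym}
\langle S,hZ\rangle=-\int U\cdot\dv(hZ)\,dx=-\int hU\cdot\dv Z\,dx+O(\kappa).
\end{equation}

\emph{Step 1.} Let $\norm{\nabla h}_{L^2}\leq1$. Proposition \ref{div} gives a small symmetric $Y$ with $\dv Y=-\nabla h$. Then $H=h\,{\rm Id}+Y$ is divergence-free, and
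\[
\beta(H,H)=\langle S,h^2{\rm Id}\rangle+2\langle S,hY\rangle+\langle S,Y^2\rangle.
\]
Since $U$ is solenoidal, $\int hU\cdot\nabla h\,dx=0$. So the first term vanishes, and the second is $O(\kappa)$ by \eqref{sym}. Thus $\beta(H,H)=O(\kappa)$. The Cauchy-Schwarz inequality for the nonnegative form above gives
\begin{equation}\label{null}
|\beta(H,A)|\les\delta\norm{\nabla A}_{L^2}\qquad\text{whenever }\dv A=0.
\end{equation}

\emph{Step 2.} Let $Z$ be small, but not necessarily symmetric. Choose a small symmetric $Z'$ with $\dv Z'=\dv Z$, and let $A=Z-Z'$. Then $\beta(H,A)=\langle S,hA\rangle+O(\kappa)$. By \eqref{null}, and \eqref{sym} applied to $Z'$,
\begin{equation}\label{nonsym}
\langle S,hZ\rangle=-\int hU\cdot\dv Z\,dx+O(\delta).
\end{equation}

\emph{Step 3.} Let also $\norm{\nabla h'}_{L^2}\leq1$, and form $H'=h'{\rm Id}+Y'$ as in Step 1. Let $J$ be a constant skew matrix with entries in $[-1,1]$. Since $\dv(AJ)=J^T\dv A$, the field $H'J$ is divergence-free. As $S$ is symmetric,
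\[
\beta(H,H'J)=\langle S,HJ^TH'\rangle=\langle S,hY'J\rangle+\langle S,h'YJ^T\rangle+O(\kappa).
\]
The left side is $O(\delta)$ by \eqref{null}. On the right we use \eqref{nonsym}, with $\dv(Y'J)=-J^T\nabla h'$ and $\dv(YJ^T)=-J\nabla h$. The result is
\[
\int JU\cdot(h\nabla h'-h'\nabla h)\,dx=O(\delta).
\]
By Lemma \ref{comm}, $\norm{\nabla\Delta^{-1}\dv(JU)}_{\V}\les\delta$.

Choose $J$ so that $JU=U_ie_k-U_ke_i$. Since
\[
U_i=\sum_k\partial_k\Delta^{-1}(\partial_kU_i-\partial_iU_k),
\]
we get $K\les\delta$. Hence $K\les\Lambda+\kappa\leq\Lambda+2^{-m/2}K+\sqrt m\,M$. It remains to take $m=m(n)$ large.
\end{proof}

In what follows we use that, for solenoidal test fields and $U\in L^1_{\rm loc}$,
\[
\bb_U(v,v')=-\frac12\int U\cdot(v\cdot\nabla v'+v'\cdot\nabla v)\,dx.
\]

\begin{lemma}\label{local}
Let $U$ be smooth and solenoidal near $\overline{B_2}$. Then
\[
\norm{U\one_{B_1}}_{\V}\les\Lambda(U,B_2)+\norm{U\one_{B_2}}_{\Mo}.
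\]
\end{lemma}

\begin{proof}
Let $M=\norm{U\one_{B_2}}_{\Mo}$. Summing over dyadic annuli shows that $\I_2(|U|\one_{B_2})\les M$ and $\I_{5/2}(|U|^2\one_{B_2})\les M^2$. For $h\in C_0^\infty(\RR^n)$ we have $|h|\les\I_1|\nabla h|$, and for $z\in C_0^\infty(B_2)$ we have $|z|\les\I_{5/4}|\Delta z|$. So \eqref{schur} gives
\begin{equation}\label{lot}
\int_{B_2}|U|h^2dx\les M\norm{\nabla h}_{L^2}^2,\qquad\norm{|U|z}_{L^2}\les M\norm{\Delta z}_{L^2}.
\end{equation}

Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
\widetilde U=\chi^2U-Q,\qquad Q=\nabla\Delta^{-1}(U\cdot\nabla\chi^2).
\]
Since $|Q|\les\I_1(|U|\one_{B_2})$, Theorem \ref{cap} and \eqref{lot} give $\norm{Q}_{\V}\les M$. Thus $\widetilde U$ is a solenoidal field in $\V$ with $\norm{\widetilde U}_{\Mo}\les M$.

Let $v\in C^\infty_{0,\sigma}(\RR^n)$ with $\norm{\nabla v}_{L^2}=1$. Bogovski\u{\i}'s operator \cite[Section III.3]{Ga} gives $z\in C_0^\infty(B_2;\RR^n)$ with $\dv z=v\cdot\nabla\chi$ and $\norm{z}_{H^2}\les\norm{v\cdot\nabla\chi}_{H^1}\les1$. Then $\tilde v=\chi v-z$ lies in $C^\infty_{0,\sigma}(B_2)$, $\norm{\nabla\tilde v}_{L^2}\les1$, and
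\[
\tilde v\cdot\nabla\tilde v=\chi^2v\cdot\nabla v+\chi(v\cdot\nabla\chi)v-\chi v\cdot\nabla z-z\cdot\nabla\tilde v.
\]
By \eqref{lot}, the last three terms contribute $O(M)$ when integrated against $U$. Also $\int Q\cdot(v\cdot\nabla v)\,dx=O(M)$. Hence $\bb_{\widetilde U}(v,v)=\bb_U(\tilde v,\tilde v)+O(M)$, so that $\Lambda(\widetilde U,\RR^n)\les\Lambda(U,B_2)+M$. Now apply Proposition \ref{global} to $\widetilde U$.
\end{proof}

For a ball $B$ of radius $r$ we set
\[
\omega(B)=r^{1-n/2}\inf_{\varrho\in\mathcal R}\norm{U-\varrho}_{L^2(B)},\qquad\omega_{\mathcal V}(B)=\inf_{\varrho\in\mathcal R}\norm{(U-\varrho)\one_B}_{\V}.
\]
Clearly $\omega(B)\les\omega_{\mathcal V}(B)$.

\begin{lemma}\label{compact}
For each $\epsilon>0$ there is $C_\epsilon=C(n,\epsilon)$ such that every solenoidal $U\in L^2(B_2)$ satisfies
\[
\omega(B_1)\leq\epsilon\,\omega_{\mathcal V}(B_2)+C_\epsilon\Lambda(U,B_2).
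\]
\end{lemma}

\begin{proof}
Otherwise there are fields $U_k$ with $\omega(B_1)=1$, with $\norm{U_k\one_{B_2}}_{\V}$ bounded, and with $\Lambda_k=\Lambda(U_k,B_2)\to0$. Along a subsequence $U_k\rightharpoonup U$ in $L^2(B_2)$, and $\bb_U(v,v)\geq0$ on $C^\infty_{0,\sigma}(B_2)$.

The same inequality holds for any mollification $U'$ of $U$ on a slightly smaller ball. For orthonormal vectors $e,e'$ and a test function $h$, insert
\[
v=(e\,\partial_{e'}-e'\partial_e)\big(\lambda^{-1}h\sin(\lambda e'\cdot x)\big)
\]
and let $\lambda\to\infty$. This gives $e\cdot S(U')e\geq0$. As $S(U')$ is trace-free, it vanishes. So $U\in\mathcal R$, and after subtracting $U$ we may assume $U_k\rightharpoonup0$.

Take $v_j\in C^\infty_{0,\sigma}(B_2)$ equal to $e_j$ on $B_{3/2}$. Then $\bb_{U_k}(v_j,v_j)\to0$. The forms $\bb_{U_k}(v,v')+\Lambda_k\int\nabla v:\nabla v'$ are nonnegative on $C^\infty_{0,\sigma}(B_2)$ and uniformly bounded in the Dirichlet norm. By the Cauchy-Schwarz inequality, $\bb_{U_k}(v_j,v')\to0$ uniformly over such $v'$ with $\norm{\nabla v'}_{L^2}\leq1$. For $\phi\in C_0^\infty(B_{3/2};\RR^n)$,
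\[
\sum_j\bb_{U_k}\big(v_j,\ \partial_j(\Delta\phi-\nabla\dv\phi)\big)=-\frac12\int U_k\cdot\Delta^2\phi\,dx.
\]
So $\Delta^2U_k\to0$ in $H^{-4}(B_{3/2})$. Also $U_k\to0$ in $H^{-1}(B_{3/2})$ by compactness. Interior elliptic estimates give $U_k\to0$ in $L^2(B_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We begin with two covering facts. If an affine map has $L^2$ norm at most $ar^{n/2-1}$ on a ball of radius comparable to $r$, then it is $O(a/r)$ on any nearby ball of comparable radius. Its $\V$ norm there is $O(a)$. Comparing the optimal rigid motions on overlapping balls therefore gives:

(a) $\omega(B_r)$ is at most a constant times the supremum of $\omega$ over the balls of radius $r/12$ centered in $B_r$. The same holds for $\omega_{\mathcal V}$.

(b) If $\omega(B')\leq a$ for all balls $B'$ of radius at most $r$ centered in $B_r$, then the rigid motion $\varrho$ that is optimal for $\omega(B_r)$ satisfies $\norm{(U-\varrho)\one_{B_r}}_{\Mo}\les a$.

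For (b), let $\varrho_j$ be optimal on $B_{2^{-j}r}(x)$, where $x\in B_r$ and $j\geq0$, and put $\varrho_{-1}=\varrho$. Then $|\varrho_j-\varrho_{j-1}|\les2^ja/r$ on $B_{2^{-j}r}(x)$. Summing, $|\varrho_j-\varrho|\les2^ja/r$ there, and (b) follows.

Let $\Lambda=\Lambda(U,\Omega)<\infty$. Assume first that $\Omega$ is bounded and $U$ is smooth near $\overline\Omega$. Then $a=\sup_{2B\subset\Omega}\omega(B)$ is finite. Lemmas \ref{local} and \ref{compact} hold on all balls, by translation and the scaling $U\mapsto\lambda U(\lambda\cdot)$. Let $12B\subset\Omega$. Fact (b) for $4B$, followed by Lemma \ref{local} for $U-\varrho$, gives
\begin{equation}\label{ball}
\omega_{\mathcal V}(2B)\les\Lambda+a.
\end{equation}
By Lemma \ref{compact} and (a), $a\les\epsilon(\Lambda+a)+C_\epsilon\Lambda$. For small $\epsilon$ this yields $a\les\Lambda$. Now \eqref{ball} and (a) give \eqref{lower}.

In general, let $2B\subset\Omega$ and $\theta\in(1/2,1)$. For small $t$, the mollification $U_t$ of $U$ with a nonnegative kernel satisfies $\Lambda(U_t,2\theta B)\leq\Lambda$. So $\norm{(U_t-\varrho)\one_{\theta B}}_{\V}\les\Lambda$ for some $\varrho=\varrho_{t,\theta}\in\mathcal R$. As $U_t\to U$ in the sense of distributions, these rigid motions remain in a bounded subset of $\mathcal R$. Letting $t\to0$ and $\theta\to1$, we obtain \eqref{lower} by weak lower semicontinuity.

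For $\Omega=\RR^n$ the same limiting argument, on balls increasing to $\RR^n$, gives the second inequality in \eqref{whole}. The first follows from $|\bb_U(v,v)|\leq\norm{|U-\varrho|v}_{L^2}\norm{\nabla v}_{L^2}$.

Finally, assume Hardy's inequality. A Whitney covering gives a locally finite family $\chi_i\in C_0^\infty(B^i)$, where $2B^i\subset\Omega$, such that $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\les{\rm dist}(\cdot,\partial\Omega)^{-2}$. By \eqref{basic}, applied to $(U-\varrho)\one_{B^i}$,
\[
|\bb_U(v,v)|\leq\sum_i|\bb_U(\chi_iv,\chi_iv)|\les[U]_\Omega\sum_i\norm{\nabla(\chi_iv)}_{L^2}^2.
\]
The last sum is $O((1+C_H^2)\norm{\nabla v}_{L^2}^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{force}]
If $\norm{\PP G}_{\V}\leq c$ with $c$ small, then \eqref{bil} and the contraction principle give a solution with $\norm{U}_{\V}\leq2c$, as in \cite{PP}. It is energy stable by \eqref{whole}.

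Conversely, let $U$ be an energy stable solution. By \eqref{whole}, $\norm{U-\varrho}_{\V}\les1$ for some $\varrho\in\mathcal R$. Then $\varrho\in\E^n$, so $\varrho=0$. Lemma \ref{liouville} gives $\PP G=U-B(U,U)$, and $\norm{\PP G}_{\V}\les1$ by \eqref{bil}.
\end{proof}

\begin{remark}
Let $\Omega$ be a bounded smooth domain and let $A\in H^1(\Omega)$ be solenoidal. The flux of $A$ through a component of $\partial\Omega$ equals $\int_\Omega A\cdot\nabla\theta\,dx$, where $\theta$ is smooth, equal to $1$ near that component and $0$ near the others. Rigid motions have zero flux. By \eqref{lower} and a chain of balls, each flux of $A$ is therefore at most $C(\Omega)\Lambda(A,\Omega)$ in absolute value. So in every such domain, boundary data have Leray-Hopf extensions with arbitrarily small $\Lambda$ only if all their fluxes vanish. For annuli, and for boundary components separated by spheres, this was shown in \cite{Tak,He,FKY}.
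\end{remark}

\end{document}
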